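\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\crit}{\mathrm{c}}

\begin{document}

\title[Critical parameter of random loops on trees, via thinning]
{Critical parameter of random loops on trees:\\ a short proof via thinning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bj\"ornberg and Ueltschi that
the random loop model on a regular tree of large degree has a locally
sharp transition, with a critical parameter that is explicit to second
order in the inverse degree. We work with the branching process of
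Betz, Ehlert, Lees and Roth, but we avoid their series for its mean.
Sharpness is obtained by deleting links at random, and a single moment
bound controls all error terms.
\end{abstract}

\maketitle

\section{Introduction}

We study a model of random loops that contains the interchange process
of Harris \cite{Har}. It comes from the loop representations of the
Heisenberg ferromagnet (T\'oth \cite{Toth}) and antiferromagnet
(Aizenman and Nachtergaele \cite{AN}), which were unified by Ueltschi
\cite{Uel}.

Let $T=(V,E)$ be the infinite tree with root $\rho$ in which every
vertex has $d$ children, and let $\TT=\mathbb R/\mathbb Z$. Fix
$\beta>0$ and $u\in[0,1]$. The edges carry independent Poisson
processes of \emph{links} on $\TT$, with intensity $\beta$. Each link
is independently a \emph{cross} with probability $u$, and a
\emph{double bar} otherwise. (Rescaling time gives the equivalent
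version with intensity $1$ on a circle of length $\beta$.) We write
$\omega$ for the configuration of links and $\PP=\PP_\beta$ for its
law. Almost surely, all link times are distinct and nonzero.

A link on the edge $xy$ at time $t$ has the \emph{endpoints} $(x,t)$
and $(y,t)$. A \emph{loop} is a trajectory in $V\times\TT$ that runs
along the circles $\{x\}\times\TT$ and jumps across every link whose
endpoint it meets. It keeps its direction in time after a cross and
reverses it after a double bar. Let $E_\infty$ be the event that the
loop through $(\rho,0)$ visits infinitely many vertices, and put
\[
\bar\alpha(u)=1-u(1-u)-\tfrac16(1-u)^2 .
\]
We prove the main theorem of Bj\"ornberg and Ueltschi \cite{BU}, with
$O(d^{-1})$ in place of their error term $o(1)$.

\begin{theorem}\label{thm main}
For every $A>0$ there is $d_0=d_0(A)$ such that, for all $d\geq d_0$
and $u\in[0,1]$, there is a number $\alpha_\crit(u,d)$ with the
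following property. If $\beta=\frac1d+\frac{\alpha}{d^2}>0$ and
$\alpha\leq A$, then
\[
\PP_\beta(E_\infty)
\begin{cases}
=0 & \text{if }\alpha<\alpha_\crit(u,d),\\
>0 & \text{if }\alpha>\alpha_\crit(u,d).
\end{cases}
\]
Moreover, $\alpha_\crit(u,d)=\bar\alpha(u)+O(d^{-1})$, uniformly in $u$.
\end{theorem}

The theorem is a consequence of Propositions \ref{prop crit} and
\ref{prop sharp}. Indeed, define $\alpha_\crit$ by
\[
\tfrac1d+\tfrac{\alpha_\crit}{d^2}
=\sup\bigl\{\beta\in(0,\tfrac2d]:\PP_\beta(E_\infty)=0\bigr\}.
\]
Proposition \ref{prop sharp} shows that this value separates the two
phases in $(0,\frac2d]$, and this interval contains every $\beta$ in
the theorem once $d\geq A$. Proposition \ref{prop crit} then gives the
estimate for $\alpha_\crit$.

For $u=1$, infinite loops on trees were found by Angel \cite{Ang} and
Hammond \cite{Ham1}, and sharpness is due to Hammond \cite{Ham2}. The
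proof in \cite{BU} has three parts: two separate recursive
inequalities for the probability of reaching a given generation, and
an adaptation of Hammond's analysis of pivotal links. Hammond and Hegde
\cite{HH} later removed the restriction $\alpha\leq A$.

The work closest to ours is that of Betz, Ehlert, Lees and Roth
\cite{BELR}. Refining a renewal idea of Angel, they showed that
$E_\infty$ is the survival event of a Galton--Watson process built
from clusters of edges with several links; see \cite{KLM} for a recent
application. They analyse its mean offspring $m(\beta)$ through a
series indexed by all possible clusters and their link numbers. This
gives more than Theorem \ref{thm main}, namely local sharpness for
every $d\geq3$ and an expansion to all orders.

We use the same process, and reprove what we need about it (Lemma
\ref{lem GW}). The simplification lies in the treatment of $m$. Let $N$
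be the number of links in the cluster of the root. Keeping each link
with probability $r$ gives, in a few lines,
\begin{equation}\label{eq thin}
m(r\beta)\leq r\,m(\beta)+3(1-r)\,\EE_\beta[N^2].
\end{equation}
Since $\EE_\beta[N^2]$ is small, the property $m\leq1$ persists when
$\beta$ is lowered, and this is sharpness. The moment bound on $N$ also
reduces the asymptotics of $m$ to one edge with two links. So there is
no enumeration of clusters, no series to truncate, and no
differentiation in $\beta$; nor do we need $m$ to be continuous or
monotone.

To our knowledge, the argument through \eqref{eq thin} is new. The
intuition behind it, that non-monotone effects are confined to a small
cluster of edges with several links, is Hammond's \cite{Ham2}. The
calculation for two links is the one in \cite{BU}. Apart from basic
properties of Poisson processes, we quote only the classical fact that
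a Galton--Watson process with offspring variable $Z$, where
$\PP(Z=0)>0$, survives with positive probability if and only if
$\EE[Z]>1$.

\section{The critical parameter}

From now on $d\geq64$ and $0<\beta\leq\frac2d$. All constants, including
those in $O(\cdot)$ and in the phrase ``for $d$ large'', are absolute.
In particular they do not depend on $u$ or $\beta$.

\begin{proposition}\label{prop crit}
Let $\beta=\frac1d+\frac{\alpha}{d^2}$. There is a constant $K$ such
that, for $d$ large,
\begin{enumerate}
\item[(a)] $\PP_\beta(E_\infty)=0$ if $\alpha=\bar\alpha(u)-K/d$;
\item[(b)] $\PP_\beta(E_\infty)>0$ if $\alpha=\bar\alpha(u)+K/d$.
\end{enumerate}
\end{proposition}

\subsection{Preliminaries}

The \emph{cluster} $C_x$ of a vertex $x$ is the subtree formed by $x$
and those descendants that are joined to $x$ by a path of edges with at
least two links each. Its \emph{boundary edges} lead from a vertex of
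$C_x$ to a child outside $C_x$; each of them carries at most one link.
Let $\gamma(x,t)$ be the loop through $(x,t)$ when only the links
inside $C_x$ are present. An \emph{exit} of $(x,t)$ is a link on a
boundary edge of $C_x$ that has an endpoint on $\gamma(x,t)$.

At the root we write $C=C_\rho$ and $\gamma=\gamma(\rho,0)$. Let $N$ be
the number of links inside $C$, let $Z$ be the number of exits of
$(\rho,0)$, and set
\[
m(\beta)=\EE_\beta[Z].
\]
Note that $N\neq1$, and that the number of vertices of $C$ satisfies
$|C|\leq1+N/2$. In particular $|C|\leq N$ unless $N=0$.

\begin{lemma}\label{lem N}
We have $\EE[N^2;N\geq3]=O(d^{-2})$ and $\EE[N^2]=O(d^{-1})$. In
particular, all clusters are almost surely finite.
\end{lemma}

\begin{proof}
Let $s=\sqrt d/4\geq2$, so that $d(s\beta)^2\leq\frac14$. Let $N_h$
count the links of $C$ in the first $h$ levels of edges, and put
$\varphi_h=\EE[s^{N_h}]$. Then $\varphi_0=1$. The $d$ branches at the
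root are independent, so
\[
\varphi_{h+1}
=\Bigl(e^{-\beta}(1+\beta)
+\varphi_h\,e^{-\beta}\sum_{k\geq2}\frac{(s\beta)^k}{k!}\Bigr)^d
\leq\bigl(1+(s\beta)^2\varphi_h\bigr)^d\leq e^{\varphi_h/4}.
\]
By induction $\varphi_h\leq2$ for all $h$, and hence $\EE[s^N]\leq2$.
As $n^2s^{-n}$ decreases for $n\geq4$, we get
$\EE[N^2;N\geq4]\leq32s^{-4}=O(d^{-2})$. For $k=2,3$, the event $N=k$
requires an edge at the root with $k$ links, so
$\PP(N=k)\leq d\beta^k=O(d^{1-k})$.
\end{proof}

Let $\omega_C$ denote the cluster $C$ together with the links inside it.
Conditioning on $\omega_C$ tells us nothing about a boundary edge
except that it has at most one link. Thus
\begin{equation}\label{eq boundary}
\begin{gathered}
\text{given $\omega_C$, each boundary edge of $C$ carries a link}\\
\text{with probability $\tfrac{\beta}{1+\beta}$, at a uniformly
distributed time.}
\end{gathered}
\end{equation}

The following criterion is from \cite[Section 3]{BELR}.

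\begin{lemma}\label{lem GW}
We have $\PP_\beta(E_\infty)>0$ if and only if $m(\beta)>1$.
\end{lemma}

\begin{proof}
Form a family tree with ancestor $(\rho,0)$, in which the offspring of
$(x,t)$ are the endpoints outside $C_x$ of its exits. They are
determined by the links inside $C_x$ and on its boundary edges. Given
these links, the subtrees of $T$ rooted at the offspring are disjoint
and carry independent copies of the link process, whose law is
invariant under rotations of $\TT$. So the family tree is a
Galton--Watson tree with offspring variable $Z$, and
$\PP(Z=0)\geq e^{-d\beta}>0$. It remains to show that it survives
exactly when $E_\infty$ occurs.

Observe that inserting a link of either type between two different
closed loops merges them into one closed loop. Indeed, each loop is cut
open into an arc, and the link joins the two ends of one arc to the two
ends of the other.

Let $\omega_k$ consist of the links inside the clusters of generations
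$0,\dots,k$, together with the exits of generations $0,\dots,k-1$.
These clusters are finite and disjoint. Start from the links inside
them and insert the exits one by one, in order of generation. Each exit
merges the current loop of $(\rho,0)$ with a closed loop $\gamma(x,t)$
in a cluster that was not yet attached. Hence the loop $\gamma_k$ of
$(\rho,0)$ in $\omega_k$ is closed, and it is the union of the loops
$\gamma(x,t)$ of generations $0,\dots,k$.

If a link of $\omega\setminus\omega_k$ touches one of these clusters
$C_x$, then it lies on a boundary edge of $C_x$, because the only link
between $x$ and its parent belongs to $\omega_k$. Therefore the links
of $\omega\setminus\omega_k$ with an endpoint on $\gamma_k$ are
precisely the exits of generation $k$. If there are none, then
$\gamma_k$ is also the loop of $(\rho,0)$ in $\omega$, and $E_\infty$
fails. If there are some, then the loop in $\omega$ follows $\gamma_k$
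until it first meets one of them, and jumps to a vertex at distance at
least $k+1$ from $\rho$. So $E_\infty$ occurs if and only if every
generation has an exit.
\end{proof}

\subsection{Occurrence and absence of long loops}

\begin{proof}[Proof of Proposition \ref{prop crit}]
We estimate $m(\beta)$ for $0\leq\alpha\leq2$. For $x\in C$, let
$\ell_x\leq1$ be the length of the part of $\gamma$ in
$\{x\}\times\TT$, and let $d_x$ be the number of children of $x$ in
$C$. Write $|\gamma|=\sum_x\ell_x$. Since
$0\leq\sum_xd_x\ell_x\leq|C|-1\leq N$, it follows from
\eqref{eq boundary} and Lemma \ref{lem N} that
\begin{equation}\label{eq m}
m(\beta)=\frac{\beta}{1+\beta}\,
\EE\Bigl[\sum_{x\in C}(d-d_x)\ell_x\Bigr]
=\frac{d\beta}{1+\beta}\,\EE|\gamma|+O(d^{-2}).
\end{equation}
We have $|\gamma|=1$ if $N=0$, and $|\gamma|\leq|C|\leq N$ otherwise.
Using Lemma \ref{lem N} again,
\begin{equation}\label{eq length}
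\EE|\gamma|=1+\PP(N=2)\,\EE\bigl[|\gamma|-1\bigm|N=2\bigr]+O(d^{-2}).
\end{equation}

When $N=2$, the cluster is a single edge $\rho x$ with $2d-1$ boundary
edges. As $e^{-\beta}(1+\beta)=1+O(d^{-2})$, we find
\[
\PP(N=2)=\tfrac12d\beta^2e^{-\beta}
\bigl(e^{-\beta}(1+\beta)\bigr)^{2d-1}
=\tfrac1{2d}+O(d^{-2}).
\]
The link times $t_1<t_2$ are two independent uniform points of $(0,1)$
put in order, so $t_2-t_1$ has mean $\frac13$. The types are
independent of the times, and there are three cases.
\begin{itemize}
\item \emph{Two crosses} (probability $u^2$). The loop is at $x$ during
$(t_1,t_2)$ and at $\rho$ otherwise, so $|\gamma|=1$.
\item \emph{Two double bars} (probability $(1-u)^2$). The loop covers
the complement of $[t_1,t_2]$ on both circles, so
$|\gamma|=2-2(t_2-t_1)$, which has mean $\frac43$.
\item \emph{One of each} (probability $2u(1-u)$). By time reflection we
may take the cross at $t_1$. The loop goes up $\rho$ to $t_1$, up $x$
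to $t_2$, down $\rho$ to $t_1$, down $x$ through $0$ to $t_2$, and up
$\rho$ to its starting point. So $|\gamma|=2$.
\end{itemize}
The conditional expectation in \eqref{eq length} is therefore
$\frac13(1-u)^2+2u(1-u)=2(1-\bar\alpha(u))$, and \eqref{eq m} becomes
\[
m(\beta)
=\Bigl(1+\frac{\alpha-1}{d}\Bigr)
\Bigl(1+\frac{1-\bar\alpha(u)}{d}\Bigr)+O(d^{-2})
=1+\frac{\alpha-\bar\alpha(u)}{d}+O(d^{-2}).
\]
Choose $K$ larger than the constant in the last error term. Since
$\frac12\leq\bar\alpha(u)\leq1$, both values $\bar\alpha(u)\pm K/d$ lie
in $[0,2]$ for $d$ large. Then $m(\beta)<1$ in case (a) and
$m(\beta)>1$ in case (b), and Lemma \ref{lem GW} applies.
\end{proof}

\section{Sharpness of the transition}

Deleting a link can make a loop longer. But it can create an exit of
$(\rho,0)$ only if the link lies inside $C$, and such links are rare.

\begin{proposition}\label{prop sharp}
Let $d$ be large, $0<\beta\leq\frac2d$ and $0<r<1$. If
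$\PP_\beta(E_\infty)=0$, then $\PP_{r\beta}(E_\infty)=0$.
\end{proposition}

\begin{proof}
Sample $\omega$ from $\PP_\beta$ and keep each link independently with
probability $r$. The resulting configuration $\omega'$ has law
$\PP_{r\beta}$. Let $Z'$ be the number of exits of $(\rho,0)$ in
$\omega'$, so that $\EE[Z']=m(r\beta)$. The symbols $C$, $\gamma$, $N$
and $Z$ still refer to $\omega$. Let $Z_r$ count those of the $Z$ exits
that are kept, so that $\EE[Z_r]=r\,m(\beta)$. Let $B$ be the number of
links of $\omega$ on the boundary edges of $C$, and let $D$ be the
event that some link inside $C$ is deleted.

If $D$ does not occur, then $C$ and $\gamma$ are unchanged, and
$Z'=Z_r$. In any case the new cluster is contained in $C$, so every
exit in $\omega'$ lies inside $C$ or on a boundary edge of $C$. Hence
\begin{equation}\label{eq coupling}
Z'\leq Z_r+(N+B)\mathbf 1_D .
\end{equation}
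A union bound gives $\PP(D\mid\omega)\leq(1-r)N$, and
\eqref{eq boundary} gives $\EE[B\mid\omega_C]\leq d\beta|C|\leq2|C|$.
Since $N|C|\leq N^2$,
\begin{equation}\label{eq error}
\EE\bigl[(N+B)\mathbf 1_D\bigr]
\leq(1-r)\,\EE\bigl[N(N+2|C|)\bigr]\leq3(1-r)\,\EE[N^2].
\end{equation}
This proves \eqref{eq thin}. For $d$ large we have $3\EE[N^2]\leq1$ by
Lemma \ref{lem N}. So $m(\beta)\leq1$ implies
$m(r\beta)\leq r+(1-r)=1$, which by Lemma \ref{lem GW} is the claim.
\end{proof}

The proof of Theorem \ref{thm main} is now complete.

\begin{remark}
Although the theorem does not need it, the same coupling shows that
$\PP_\beta(E_\infty)$ is non-decreasing on $[\frac1d,\frac2d]$ for $d$
large. This contains \cite[Proposition 3.1]{BU}, which rests on
\cite{Ham2}. Let $f_\beta(y)=1-\EE_\beta[(1-y)^Z]$ for $y\in[0,1]$.
By \eqref{eq coupling} and \eqref{eq error},
\[
f_{r\beta}(y)\leq f_\beta(ry)+3(1-r)y\,\EE_\beta[N^2].
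\]
On the other hand $f_\beta(y)-f_\beta(ry)\geq(1-r)y\,\PP_\beta(Z=1)$,
and $\PP_\beta(Z=1)\geq d\beta e^{-d\beta}\geq2e^{-2}$. So
$f_{r\beta}\leq f_\beta$ for $d$ large. The survival probabilities are
the limits of the iterates of these increasing maps, started at $1$,
and are therefore ordered in the same way.
\end{remark}

\end{document}
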